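\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cx}{C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HX}{HX}

\title{Volume vs.\ Complexity of Hyperbolic Groups\\ by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Lazarovich: if a group $G$ acts freely and cocompactly on a one-ended hyperbolic graph $X$, then the number of simplices in a classifying space for $G$ is at least linear in the size of $X/G$. The proof is a weighted count of pairs consisting of a vertex of $X$ and a triangle of the classifying space. It uses no stable cylinders, bicombings, foliations or accessibility arguments.
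\end{abstract}

\section{Introduction}

\paragraph{Complexity vs volume.}
Geodesic simplices in $\bbH^n$, $n\ge2$, have bounded volume. By the straightening argument of Gromov and Thurston \cite{Gro,Thu}, a closed hyperbolic $n$-manifold of large volume therefore has no small triangulation. Lazarovich \cite{Laz21,Laz25} found a counterpart of this fact for groups acting on hyperbolic graphs. The purpose of this note is to give a simpler proof of it.

We use the definitions of \cite{Laz21}. If $G$ acts freely on a connected graph $X$, its \emph{volume} $\Vol_X(G)$ counts the vertices and edges of $X/G$. The \emph{complexity} $\Cx(G)$ is the least number of cells in an aspherical $\Delta$-complex with fundamental group $G$. This is infinite when $G$ has torsion, so one also considers $\Cx_{2,m}(G)$, the least number of orbits of cells of dimension at most $2$ in an $m$-dimensional, $(m-1)$-connected $\Delta$-complex with a free cocompact $G$-action.

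\begin{theoremA}[Lazarovich]\label{thm:main}
For every one-ended hyperbolic graph $X$ there is $\alpha>0$ such that every group $G$ acting freely and cocompactly on $X$ satisfies
\[
\alpha\cdot\Vol_X(G)\le \Cx(G)
\qquad\text{and}\qquad
\alpha\cdot\Vol_X(G)\le \Cx_{2,m}(G),
\]
where $m=\dim(\partial X)+1$.
\end{theoremA}

In \cite{Laz21} this is proved when $X$ admits globally stable cylinders, and with $\sqrt{\Vol_X(G)}$ in place of $\Vol_X(G)$ for general $X$. The statement above contains both results. The unconditional linear bound was first obtained in \cite{Laz25}.

\emph{Sketch of proof of Theorem \ref{thm:main}.}
Let $Y$ be the universal cover of a classifying space for $G$, and send its vertices to $X$ by any equivariant map. A vertex $p$ of $X$ gives a weight to each triangle of $Y$ that passes near it, namely the length of the shortest side of the triangle in the visual metric based at $p$. This weight decays exponentially with the distance from $p$ to the center of the triangle, so each triangle receives bounded total weight (Lemma \ref{lem:upper}). In the other direction, each vertex $p$ gives out a definite amount of weight (Proposition \ref{prop:lower}). If it did not, we could collapse all of these shortest sides at once while hardly moving anything, as seen from $p$. Every simplex of dimension at least $2$ passing near $p$ would become degenerate, and this would kill a non-zero cohomology class supported near $p$. Counting the total weight in two ways proves the theorem.

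The bound on $\Cx(G)$ uses only the definition of hyperbolicity, the contractibility of the Rips complex and the comparison theorem for projective resolutions. The same argument bounds $\Cx_{2,m}(G)$ for all $m\ge n$, for some $n=n(X)$. A formula of Bestvina--Mess \cite{BM} is quoted only to see that $n\le\dim(\partial X)+1$.

\paragraph{Isomorphic finite-index subgroups.}
For completeness we deduce the two applications to hyperbolic groups given in \cite{Laz21}, in the unconditional form of \cite{Laz25}.

\begin{theoremA}[Lazarovich]\label{thm:index}
For a one-ended hyperbolic group $G$ and $m=\dim(\partial G)+1$, there are $\alpha,\beta>0$ such that all finite-index subgroups $H\le G$ satisfy
\[
\alpha\cdot[G:H]\le \Cx_{2,m}(H)\le\beta\cdot[G:H].
\]
If $G$ is torsion-free, the same holds for $\Cx(H)$.
\end{theoremA}

\begin{theoremA}[Lazarovich]\label{thm:rigid}
Isomorphic finite-index subgroups of a non-elementary hyperbolic group have equal indices.
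\end{theoremA}

\paragraph{Related results and questions.}
The proof in \cite{Laz21} slices the cylinders of Rips--Sela \cite{RS} and builds from them a singular foliation, following Delzant \cite{Del}. It then bounds the number of leaves by an accessibility argument, which requires an optimally chosen equivariant map. The proof in \cite{Laz25} has the same plan, with Mineyev's bicombing \cite{Min} in place of the cylinders and weighted singular patterns in place of the foliation. Lazarovich--Rahamim--Sisto \cite{LRS} extend that method to relatively hyperbolic groups. Petyt--Spriano--Zalloum \cite{PSZ} construct globally stable cylinders for residually finite hyperbolic groups. These are used by Lazarovich--Krishna--Mj \cite{LKM}, whose work gives another route to Theorem \ref{thm:rigid} for residually finite, geometrically rigid groups.

We keep one essential idea from these papers: the translates of a single compactly supported cohomology class provide a radius that is independent of $G$. This is how Lazarovich proves uniform quasi-surjectivity \cite[Proposition 4.1]{Laz21}, and our Proposition \ref{prop:lower} can be read as a quantitative form of that statement. We express it in Roe's coarse cohomology \cite{Roe}; the two lemmas of \S\ref{sec:cohomology} are standard. Lemma \ref{lem:chain} is the chain inequality, going back to Frink \cite{Fri}, that is used to construct visual metrics \cite[Chapter 7]{GH}. Exponential decay along the legs of a triangle also underlies Mineyev's construction. The contribution of this note is the choice of weight together with the collapsing argument of \S\ref{sec:collapse}. They replace the cylinders or bicombing, the foliation or pattern, and the accessibility argument.

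It is asked in \cite{Laz21} whether the size of a triangular presentation, which essentially means $\Cx_{2,2}(G)$, already bounds the volume. Theorem \ref{thm:general} shows that it does when $H^2(G;\bbQ G)\neq0$. Our argument does not decide the general case.

\section{Visual lengths and weights of triangles}\label{sec:weights}

Throughout, $X$ is a connected hyperbolic graph with vertex set $V$ and path metric $d$. We assume that some group $G_0$ acts freely and cocompactly on $X$, since otherwise there is nothing to prove. In particular $X$ has bounded degree. The Gromov product
\[
(x.y)_p=\tfrac12\bigl(d(p,x)+d(p,y)-d(x,y)\bigr)
\]
is non-negative and satisfies
\begin{equation}\label{eq:product}
d(p,x)-d(x,y)\le (x.y)_p\le d(p,x).
\end{equation}
A geodesic triangle with vertices $p,x,y$ has a comparison map $u\mapsto\bar u$ onto a tripod. This map is isometric on each side, and the leg ending at $\bar p$ has length $(x.y)_p$. By hyperbolicity \cite[Chapter 2]{GH} we can fix $\delta>0$ such that:
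\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $d(u,v)\le d(\bar u,\bar v)+\delta$ for all points $u,v$ of any geodesic triangle;
\item\label{H2} $(x.z)_p\ge\min\{(x.y)_p,(y.z)_p\}-\delta$ for all $p,x,y,z\in V$.
\end{enumerate}

\paragraph{Visual lengths.}
The \emph{visual length} of a pair $x,y\in V$, seen from $p\in V$, is
\[
\rho_p(x,y)=2^{-(x.y)_p/(2\delta)}.
\]

\begin{lemma}\label{lem:chain}
For $k\ge1$ and $x_0,\dots,x_k\in V$ we have
$\rho_p(x_0,x_k)\le 2\sum_{i=1}^k\rho_p(x_{i-1},x_i)$.
\end{lemma}

\begin{proof}
Let $S$ be the sum. Choose $j$ so that the terms with $i<j$ add up to at most $S/2$, and so do the terms with $i>j$. By induction on $k$, we have $\rho_p(x_0,x_{j-1})\le S$ if $j>1$, and $\rho_p(x_j,x_k)\le S$ if $j<k$. Also $\rho_p(x_{j-1},x_j)\le S$. So $x_0$ is joined to $x_k$ by at most three steps, each of visual length at most $S$. At most two applications of \ref{H2} give $\rho_p(x_0,x_k)\le2S$.
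\end{proof}

\paragraph{Weights.}
Let $r$ be a positive integer, to be fixed in \S\ref{sec:cohomology}. A tuple $(x_0,\dots,x_k)$ of vertices \emph{passes near} $p$ if $(x_i.x_j)_p\le r$ for some $i\ne j$. Define the \emph{weight}
\[
w_p(x,y,z)=
\begin{cases}
\min\{\rho_p(x,y),\rho_p(y,z),\rho_p(x,z)\}&\text{if $(x,y,z)$ passes near $p$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:upper}
There is $\omega=\omega(X,r)$ such that $\sum_{p\in V}w_p(x,y,z)\le\omega$ for all $x,y,z\in V$.
\end{lemma}

\begin{proof}
At the cost of a factor $3$, it suffices to sum over those $p$ with $(x.y)_p\le r$. For such $p$ put
\[
s(p)=(x.z)_p-(y.z)_p=(p.y)_x-(z.y)_x\in\tfrac12\bbZ.
\]
By the first expression, one of $(x.z)_p$ and $(y.z)_p$ is at least $|s(p)|$. Hence $w_p(x,y,z)\le2^{-|s(p)|/(2\delta)}$.

Fix a geodesic $[x,y]$, and let $q$ be its point at distance $(p.y)_x$ from $x$. By the second expression, $q$ is determined by $s(p)$. It maps to the center of the tripod of $p,x,y$, so $d(p,q)\le r+\delta$ by \ref{H1}. Thus $s$ takes each value at most $N$ times, where $N$ bounds the number of vertices in a ball of radius $r+\delta$. We can take $\omega=3N\sum_{k\in\bbZ}2^{-|k|/(4\delta)}$.
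\end{proof}

\section{Coarse cohomology}\label{sec:cohomology}

Let $C_*(V)$ be the rational oriented chain complex of the full simplex on $V$. An $n$-cochain is an alternating function $c\colon V^{n+1}\to\bbQ$, so it vanishes on tuples with a repeated entry. It is \emph{coarse} if, for each $L$, it is non-zero on only finitely many tuples of diameter at most $L$. The coarse cochains form a subcomplex, whose cohomology is denoted $\HX^*(X)$. No group enters this definition.

Now let $G$ be any group acting freely and cocompactly on $X$. The $(n+1)$-tuples of diameter at most $L$ form finitely many free orbits. Hence
\begin{equation}\label{eq:coarse}
c\text{ is coarse}\iff\text{for each tuple $\sigma$, the set }\{g\in G: c(g\sigma)\ne0\}\text{ is finite.}
\end{equation}
Sending $c$ to the map $\sigma\mapsto\sum_g c(g^{-1}\sigma)g$ therefore identifies the coarse cochain complex with $\Hom_G(C_*(V),\bbQ G)$.

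The \emph{Rips complex} $R$ with parameter $D$ has as simplices the subsets of $V$ of diameter at most $D$. Fix $D$ so large that $R$ is contractible \cite[III.$\Gamma$.3.23]{BH}. Simplices have finite stabilizers and our coefficients are rational, so $C_*(V)$ and $C_*(R)$ are both projective resolutions of $\bbQ$ over $\bbQ G$. In particular $\HX^*(X)\cong H^*(G;\bbQ G)$. The resolution $C_*(R)$ has finite length and consists of finitely generated modules.

\begin{lemma}\label{lem:nonzero}
If $X$ is one-ended, then $\HX^n(X)\ne0$ for some $n\ge2$.
\end{lemma}

\begin{proof}
We can compute $\HX^*(X)$ from $\Hom_G(C_*(R),\bbQ G)$, a bounded complex of finitely generated projective modules. If this complex were exact it would be split exact, and so would its dual $C_*(R)$. But $H_0(R)=\bbQ$. So $\HX^n(X)\neq0$ for some $n$.

A coarse $0$-cocycle is a constant function with finite support on the infinite set $V$, so $n\ne0$. A coarse $1$-cocycle has the form $c(x,y)=u(y)-u(x)$, where $u\colon V\to\bbQ$ changes along only finitely many edges. Since $X$ has one end, $u$ is constant outside a finite set. After subtracting this constant, $u$ is coarse. So $n\ne1$.
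\end{proof}

If $Y$ is a $\Delta$-complex, $\Phi\colon Y^{(0)}\to V$ is a map and $\sigma$ is a simplex of $Y$, we write $\Phi\sigma$ for the tuple of images of the vertices of $\sigma$. This defines a chain map $\Phi\colon C_*(Y)\to C_*(V)$.

\begin{lemma}\label{lem:detect}
Let $G$ act simplicially, not necessarily freely, on an $(n-1)$-connected $\Delta$-complex $Y$, and let $\Phi\colon Y^{(0)}\to V$ be equivariant. If $c$ is a coarse $n$-cocycle and $c(\Phi\sigma)=0$ for every $n$-simplex $\sigma$ of $Y$, then $[c]=0$ in $\HX^n(X)$.
\end{lemma}

\begin{proof}
We use the usual comparison of resolutions \cite[\S I.7]{Bro}. The modules $C_i(V)$ are projective and $C_n(Y)\to\dots\to C_0(Y)\to\bbQ\to0$ is exact. So in degrees $i\le n$ there is an equivariant, augmentation-preserving chain map $\Psi\colon C_i(V)\to C_i(Y)$. Since $C_*(V)$ is a projective resolution, there are equivariant maps $h\colon C_i(V)\to C_{i+1}(V)$ with $\mathrm{id}-\Phi\Psi=\partial h+h\partial$ in degrees $i\le n$. Apply $c$ in degree $n$. As $c\Phi=0$ and $c\partial=0$, we get $c=(ch)\partial$. The cochain $ch$ is coarse by \eqref{eq:coarse}, because $h$ is equivariant and each $h(\sigma)$ is a finite chain.
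\end{proof}

\paragraph{The choice of $r$.}
Suppose that $\HX^n(X)\ne0$ with $n\ge2$, and fix a coarse cocycle representing a non-zero class. It is non-zero on only finitely many tuples of diameter at most $D+3\delta$. Choose the integer $r\ge1$ so that all vertices of these tuples are at distance less than $r$ from all members of a finite set of representatives for $V/G_0$. Translating the cocycle by $G_0$, we obtain for every $p\in V$ a coarse $n$-cocycle $c_p$ with $[c_p]\ne0$ such that
\begin{equation}\label{eq:support}
\begin{gathered}
c_p(\sigma)=0\text{ whenever $\sigma$ has diameter at most $D+3\delta$}\\
\text{and has a vertex at distance at least $r$ from $p$.}
\end{gathered}
\end{equation}
The number $r$ is now fixed once and for all, independently of $G$.

\section{Collapsing the short sides}\label{sec:collapse}

We keep $n\ge2$, $r$ and $c_p$ as above, and put $\eta=\frac12\cdot2^{-r/(2\delta)}$.

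\begin{proposition}\label{prop:lower}
Let $G$ act freely and cocompactly on $X$, and simplicially on an $(n-1)$-connected $\Delta$-complex $Y$. Let $\Phi\colon Y^{(0)}\to V$ be equivariant. Then for every $p\in V$,
\[
\sum_{\tau}w_p(\Phi\tau)\ge\eta,
\]
where $\tau$ runs over the $2$-simplices of $Y$.
\end{proposition}

\begin{proof}
Suppose that the sum is less than $\eta$. Let $B\subseteq V$ be the closed ball of radius $r$ about $p$.

\emph{Step 1: the collapsing map.}
For each $2$-simplex $\tau$ such that $\Phi\tau$ passes near $p$, \emph{mark} one pair of entries of $\Phi\tau$ whose visual length equals $w_p(\Phi\tau)$. Let $\sim$ be the equivalence relation on $V$ generated by the marked pairs. Distinct equivalent vertices $x,y$ are joined by a chain of marked pairs in which no pair is repeated. The visual lengths of these pairs add up to less than $\eta$, so $\rho_p(x,y)<2\eta$ by Lemma \ref{lem:chain}. That is,
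\begin{equation}\label{eq:classes}
x\sim y,\ x\neq y\quad\Longrightarrow\quad (x.y)_p>r.
\end{equation}
In particular, by \eqref{eq:product}, each vertex of $B$ is alone in its class.

For $x\in V$, let $\pi(x)$ be the vertex at distance $\min\{r,d(p,x)\}$ from $p$ on a chosen geodesic $[p,x]$. In a tree, this projection does not increase distances, and it identifies $x$ with $y$ when $(x.y)_p>r$. So \ref{H1}, applied to the triangle $p,x,y$, gives
\begin{equation}\label{eq:projection}
d(\pi x,\pi y)\le d(x,y)+\delta,
\qquad\text{and}\qquad
d(\pi x,\pi y)\le\delta\ \text{ if }(x.y)_p>r.
\end{equation}
Choose a representative of each equivalence class, write $\hat x$ for the representative of the class of $x$, and put $f(x)=\pi(\hat x)$. By \eqref{eq:classes} and \eqref{eq:projection} we have $d(fx,\pi x)\le\delta$ for all $x$. Thus $f\colon V\to V$ has the following properties:
\begin{enumerate}[label=(\alph*)]
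\item\label{fa} it identifies the two members of each marked pair;
\item\label{fb} it fixes $B$ pointwise, and sends every other vertex to a vertex at distance exactly $r$ from $p$;
\item\label{fc} $d(fx,fy)\le d(x,y)+3\delta$ for all $x,y$, and $d(fx,fy)\le3\delta$ if $(x.y)_p>r$.
\end{enumerate}
Define an $n$-cocycle by $c(x_0,\dots,x_n)=c_p(fx_0,\dots,fx_n)$.

\emph{Step 2: $c$ is coarse.}
If a tuple $\sigma$ does not pass near $p$, then it lies outside $B$ by \eqref{eq:product}. By \ref{fb} and \ref{fc}, the tuple $f\sigma$ lies at distance $r$ from $p$ and has diameter at most $3\delta$. So \eqref{eq:support} gives
\begin{equation}\label{eq:far}
c(\sigma)=0\quad\text{unless $\sigma$ passes near $p$.}
\end{equation}
By \eqref{eq:product}, a tuple of diameter at most $L$ that passes near $p$ lies in the finite ball of radius $r+2L$ about $p$. Hence $c$ is coarse.

\emph{Step 3: $[c]\ne0$.}
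Let $\sigma$ be an $n$-simplex of the Rips complex $R$. If $\sigma\subseteq B$, then $f\sigma=\sigma$. Otherwise, by \ref{fb} and \ref{fc}, each of $\sigma$ and $f\sigma$ has diameter at most $D+3\delta$ and a vertex at distance at least $r$ from $p$, so $c_p$ vanishes on both. In either case $c(\sigma)=c_p(\sigma)$. Lemma \ref{lem:detect}, applied to $R$, the identity of $V$ and the cocycle $c-c_p$, gives $[c]=[c_p]\ne0$.

\emph{Step 4: $[c]=0$.}
Let $\sigma$ be an $n$-simplex of $Y$, with $\Phi\sigma=(x_0,\dots,x_n)$. If $\Phi\sigma$ does not pass near $p$, then $c(\Phi\sigma)=0$ by \eqref{eq:far}. Otherwise $(x_i.x_j)_p\le r$ for some $i\ne j$. Since $n\ge2$, the corresponding edge of $\sigma$ lies in a $2$-dimensional face $\tau$. Then $\Phi\tau$ passes near $p$, so two of its entries form a marked pair. By \ref{fa}, the tuple $(fx_0,\dots,fx_n)$ has a repeated entry, and again $c(\Phi\sigma)=0$. Lemma \ref{lem:detect}, applied to $Y$, gives $[c]=0$. This contradicts Step 3.
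\end{proof}

\section{Lower bounds on complexity}\label{sec:proof}

\begin{theorem}\label{thm:general}
Suppose that $\HX^n(X)\ne0$ for some $n\ge2$. There is $\alpha=\alpha(X,n)>0$ with the following property. If $G$ acts freely and cocompactly on $X$, and freely on an $(n-1)$-connected $\Delta$-complex $Y$ with $t$ orbits of $2$-simplices, then
\[
\alpha\cdot\Vol_X(G)\le t.
\]
\end{theorem}

\begin{proof}
Since $G$ acts freely on $Y$, there is an equivariant map $\Phi\colon Y^{(0)}\to V$. Consider the pairs $(p,\tau)$, where $p\in V$ and $\tau$ is a $2$-simplex of $Y$. The non-negative function $w_p(\Phi\tau)$ is invariant under the diagonal action of $G$. Let $W$ be its sum over the orbits of pairs.

The group acts freely on both factors. We may therefore compute $W$ by letting $\tau$ run over orbit representatives and $p$ over all of $V$. Lemma \ref{lem:upper} then gives
\begin{equation}\tag{I}\label{eq:I}
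W\le\omega\cdot t.
\end{equation}
We may equally let $p$ run over orbit representatives and $\tau$ over all $2$-simplices. Proposition \ref{prop:lower} then gives
\begin{equation}\tag{II}\label{eq:II}
\eta\cdot|V/G|\le W.
\end{equation}
If $k$ is the maximal degree of $X$, then $\Vol_X(G)\le(1+k)|V/G|$. By \eqref{eq:I} and \eqref{eq:II}, the theorem holds with $\alpha=\eta/((1+k)\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:nonzero} provides $n\ge2$ with $\HX^n(X)\ne0$. The bound on $\Cx(G)$ is Theorem \ref{thm:general} applied to the universal cover of an aspherical $\Delta$-complex with fundamental group $G$.

Theorem \ref{thm:general} also gives $\alpha\cdot\Vol_X(G)\le\Cx_{2,m}(G)$ for every $m\ge n$. By Bestvina--Mess \cite[Corollary 1.3(b)]{BM}, $H^n(G;\bbQ G)$ is isomorphic to the reduced \v{C}ech cohomology group $\check H^{n-1}(\partial X;\bbQ)$. \v{C}ech cohomology vanishes above the covering dimension, so $n\le\dim(\partial X)+1$.
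\end{proof}

\section{Finite-index subgroups}

Let $G$ be a hyperbolic group, and let $X$ be its Cayley graph with edge set $G\times S$, for a finite generating set $S$. A finite-index subgroup $H$ acts freely on $X$, and $\Vol_X(H)\ge[G:H]$. Restricting an action to a finite-index subgroup $H'\le H$ shows that
\begin{equation}\label{eq:covers}
\Cx_{2,m}(H')\le[H:H']\cdot\Cx_{2,m}(H)
\end{equation}
for every $m$, and likewise for $\Cx$. Hyperbolic groups are of type $F_\infty$, and of type $F$ when torsion-free \cite[III.$\Gamma$.3]{BH}. So $\Cx_{2,m}(G)$ is finite, and so is $\Cx(G)$ in the torsion-free case.

\begin{proof}[Proof of Theorem \ref{thm:index}]
The lower bounds follow from Theorem \ref{thm:main}, and the upper bounds from \eqref{eq:covers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose first that $H^n(G;\bbQ G)\ne0$ for some $n\ge2$. Following Reznikov \cite{Rez}, as in \cite{Laz25}, consider the isomorphism invariant
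\[
\mu(H)=\inf_{H'}\frac{\Cx_{2,n}(H')}{[H:H']},
\]
where $H'$ runs over the finite-index subgroups of $H$. Theorem \ref{thm:general} gives $0<\mu(G)<\infty$. Let $H\le G$ have finite index. By \eqref{eq:covers}, the ratio $\Cx_{2,n}(H')/[G:H']$ does not increase when $H'\le G$ is replaced by $H'\cap H$. Hence $\mu(H)=[G:H]\cdot\mu(G)$, and the isomorphism type of $H$ determines its index.

Now suppose that $H^n(G;\bbQ G)=0$ for all $n\ge2$, and let $k$ be the rational cohomological dimension of $G$. The resolution $C_*(R)$ shows that $k$ is finite and that $H^k(G;-)$ commutes with direct sums. This functor is non-zero and right exact on $\bbQ G$-modules, so $H^k(G;\bbQ G)\ne0$, and thus $k\le1$. By Dunwoody \cite{Dun}, a finitely generated group of rational cohomological dimension at most $1$ is virtually free. As $G$ is non-elementary, its rational Euler characteristic is non-zero, and the formula $\chi(H)=[G:H]\cdot\chi(G)$ determines the index.
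\end{proof}

\end{document}
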